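\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{Momentum-Dependent Excitons in an Antiferromagnetic Mott Insulator
--Exact Results Beyond the Small Exciton Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large dispersion of the electron energy loss peak in $Sr_2CuO_2Cl_2$ has been attributed to a small exciton, bound by an attraction $V$ much larger than the hopping $t$. We remove this restriction. For the square lattice $t$-$J_z$ model we prove that the whole charge spectrum at $(\pi,\pi)$ is one undamped line for every $V$, and that this line lies a distance of order $t$ above the optical threshold even at $V=0$. The string model of the electron-hole pair is then treated at all momenta with no truncation of its basis. With string tension $J$ it reduces exactly to one particle on a wedge, and at $V=0$ the lowest bright band has width $2.10\,t^{1/3}J^{2/3}+O(J)$. Without tension, the exciton, the continuum and the lifetime are obtained in closed form.
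\end{abstract}

How charge moves through an antiferromagnet (AF) is a central question in the physics of the cuprates. The parent insulators pose it in a simple form, since electron energy loss spectroscopy (EELS) creates a single electron-hole (e-h) pair of known momentum $\vec q$.

In $Sr_2CuO_2Cl_2$, Wang {\it et al.}\cite{Wang} found that the optically allowed peak rises by about 1.5 eV along [110], although the band of a single hole is only 0.35 eV wide\cite{Wells}. They explained this by a pair confined to nearest neighbor (n.n.) sites, with four modes $S$, $D$, $P_1$, $P_2$ and four fitted hopping integrals\cite{Wang,ZhangNg}. The theory assumes that the attraction $V$ dominates the kinetic energy of the carriers. Its authors left open the spatial extension of the exciton, its lifetime, and its coupling to the e-h continuum. They expected the exciton to be damped inside the continuum, and they read the large dispersion as a sign of a substantial $V$.

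In one dimension the strong coupling problem was solved by Stephan and Penc\cite{Stephan}, who found a sharp exciton at the zone boundary. In two dimensions a moving carrier leaves a string of reversed spins\cite{Bulaevskii,Brinkman}. Shraiman and Siggia\cite{Shraiman} studied two carriers joined by such a string, and related approximations have been applied to e-h pairs\cite{Pairs}. The closest work to ours is that of Grusdt, Demler, and Bohrdt\cite{Grusdt}. They diagonalized the string model in a basis that retains rotations about only the first two nodes of the string, and found both light and flat bands. The same authors compared that theory with the [110] data, a direction that their simulations on four-leg cylinders could not follow\cite{Bohrdt}. Recent spectra for two holes also rest on cylinders and truncated bases\cite{Dichotomy,Bermes}. Nielsen\cite{Nielsen} reduced the two-hole problem on a Bethe lattice exactly, in rotational sectors that carry no crystal momentum.

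Here we obtain two kinds of results that do not assume a small exciton. Equations (\ref{corner}), (\ref{width}) and (\ref{bound}) hold on the square lattice itself, with all loops included. Equations (\ref{wedge}) and (\ref{band})--(\ref{life}) hold for the untruncated string model. Its solution contains the model of Ref.~\cite{Wang} as a limit, and supplies the spatial extension, the continuum and the lifetime.

We describe the $CuO_2$ plane by one band. A doubly occupied site (the electron) stands for $Cu^+$, and an empty site (the hole) for the $Cu$-$O$ singlet\cite{ZR}. Let $E_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$, and let $T=t\sum E_{ij}$, summed over ordered n.n. pairs. The sign of $t$ is immaterial, and we take $t>0$ and $V,J\ge0$. With ${\cal P}$ the projector on states with one e-h pair,
\begin{equation}
H=U+{\cal P}(T+T'){\cal P}-V{\cal P}_{nn}+J\sum_{\langle ij\rangle}\left(S^z_iS^z_j-\frac14\right).
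\label{H}
\end{equation}
Here ${\cal P}_{nn}$ selects adjacent pairs, and the last sum runs over bonds with both sites singly occupied. $T'$ is any translation invariant hopping within a sublattice, such as $t'$ and $t''$. To leading order in $t/U$, the density $\rho_q=\sum_je^{i\vec q\cdot\vec r_j}(n_j-1)$ excites the insulator to a state proportional to
\[
|q\rangle=\rho_qT|\Phi\rangle=[\rho_q,T]|\Phi\rangle ,
\]
where $\Phi$ is the spin state. It is the N\'eel state unless stated otherwise, and we subtract its energy. By the spectrum we mean the energy distribution of $|q\rangle$. Divided by $q^2$, it corresponds to the $\epsilon_2(\vec q,\omega)$ extracted from the EELS. We write
\[
\gamma=(\cos q_x+\cos q_y)/2,\qquad \kappa=1+\gamma .
\]

Our first result concerns $\vec Q=(\pi,\pi)$. For all $t$, $T'$, $V$ and $J$,
\begin{equation}
H|Q\rangle=E_Q|Q\rangle,\qquad E_Q=U-V+7J/2 .
\label{corner}
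\end{equation}
The entire spectrum is thus one line. The exciton is strictly confined to n.n. sites and is undamped, even when $V$ is so small that $E_Q$ lies well inside the e-h continuum\cite{Note}.

To prove this, write $T=K+K^\dagger$, where $K$ moves electrons from sublattice $B$ to sublattice $A$. Since $\rho_Q=N_A-N_B$, we have $|Q\rangle=2(K-K^\dagger)|\Phi\rangle$ and
\[
T|Q\rangle=2\left(K^2-K^{\dagger2}-[K,K^\dagger]\right)|\Phi\rangle .
\]
The first two terms contain two pairs and are removed by ${\cal P}$. The commutator equals $t^2\sum_{ik}\pm\nu_{ik}E_{ik}$, where $\nu_{ik}$ is the number of common neighbors of $i$ and $k$, and the sign is that of their sublattice. Its diagonal part, $4t^2\rho_Q$, annihilates $\Phi$. For any spin state, therefore,
\begin{equation}
{\cal P}T|Q\rangle=-2t^2\sum_{i\ne k}\pm\nu_{ik}E_{ik}|\Phi\rangle .
\label{TQ}
\end{equation}
In the N\'eel state the Pauli principle blocks every hop within a sublattice, so the right side vanishes. For the same reason $T'|\Phi\rangle=0$. Now $T'$ commutes with $T$ and with $\rho_Q$, so $T'|Q\rangle=0$ as well. Finally, each configuration in $|Q\rangle$ has an adjacent pair and seven broken bonds costing $J/2$ each. This gives Eq. (\ref{corner}).

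Equation (\ref{TQ}) also gives the broadening by quantum or thermal spin fluctuations at leading order in $t/U$, that is, for $J=0$ in Eq. (\ref{H}). From here on we set $T'=0$. The states $E_{ik}|\Phi\rangle$ with $i\neq k$ are orthogonal, with squared norms $2\langle\frac14-\vec S_i\cdot\vec S_k\rangle$. Let $s_1$, $s_2$, $s_3$ be the averages of $\langle\frac14-\vec S_i\cdot\vec S_k\rangle$ over first, second and third neighbors. Since $\nu=2$ for second and $\nu=1$ for third neighbors, the spectrum at $\vec Q$ has mean $U-V$ and variance
\begin{equation}
(\delta\omega)^2=t^2\,(4s_2+s_3)/s_1
\label{width}
\end{equation}
in any spin background and for any $V$. The Heisenberg ground state has $\langle\vec S_i\cdot\vec S_k\rangle\approx-0.335$, $0.20$ and $0.18$ at these distances\cite{Liang}, so $\delta\omega\approx0.7t$. Uncorrelated spins give $\sqrt5\,t$. The width at the zone corner is thus a measure of the short range order.

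We turn to general $\vec q$ in the N\'eel state. A self-avoiding path $r_0,\dots,r_\ell$ from the hole to the electron defines the string state $E_{r_\ell r_{\ell-1}}\cdots E_{r_1r_0}|\Phi\rangle$. An outward hop of the electron adds a factor on the left. An outward hop of the hole applies $E_{r_0r_{-1}}$. This factor may be moved to the right end, because the only commutator that arises is $E_{r_1r_{-1}}$, which annihilates $\Phi$. Both ends therefore hop with the same sign. A string with $\ell\ge2$ that does not touch itself breaks $2\ell+6$ bonds. Measured from $U+3J$, the string energies are
\[
W_\ell=J\ell-(V+J/2)\,\delta_{\ell1}.
\]
The string model\cite{Shraiman,Grusdt} treats all paths without immediate reversals as orthonormal states of energy $W_\ell$. It neglects loops and self-contacts.

Label a string by its sequence of unit steps $w=e_1\cdots e_\ell$, and refer the Bloch phase to the midpoint of the pair. The hops of the hole and of the electron become
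\[
L|w\rangle=\sum_ev_e|ew\rangle,\qquad R|w\rangle=\sum_eu_e|we\rangle,\qquad v_e=u_e^*=e^{i\vec q\cdot\vec e/2},
\]
where adjacent opposite steps cancel and the empty string is excluded. We consider
\begin{equation}
H_s=t_hL+t_eR+W_\ell+h_q .
\label{Hs}
\end{equation}
Here $h_q$ is any Hermitian $4\times4$ matrix on the strings of length one. The small exciton model is the case $t_e=t_h=0$, with its four integrals contained in $h_q$. Equation (\ref{H}) corresponds to $t_e=t_h=t$ and $h_q=0$, which we call the symmetric case. Regarding $u$ and $v$ as states of length one, we have $\langle u|u\rangle=\langle v|v\rangle=4$, $\langle u|v\rangle=4\gamma$, and $|q\rangle\propto v-u$.

There are $4\cdot3^{\ell-1}$ strings of length $\ell$, but at most $4\ell$ combinations of them can be reached from n.n. pairs. To see this, write $L=\sqrt3(X+X^\dagger)$ and $R=\sqrt3(Y+Y^\dagger)$, where $X$ and $Y$ lengthen the string. Each end can grow in three ways, and the two ends are independent unless the string has a single step. Hence\cite{Isometries}
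\begin{eqnarray}
&&X^\dagger X=Y^\dagger Y=1,\qquad XY=YX,\qquad Y^\dagger X=XY^\dagger\quad(\ell\ge2),\nonumber\\
&&Y^\dagger X=M\equiv\frac13\left(|v\rangle\langle u|-I\right)\quad(\ell=1),
\label{algebra}
\end{eqnarray}
where $I|e\rangle=|-e\rangle$, so that $Iu=v$. For $f$ of length one and $a,b\geq1$, this gives $Y^\dagger X^af=X^{a-1}Mf$ and $X^\dagger Y^bf=Y^{b-1}M^\dagger f$. The states $X^aY^bf$ with $a,b\geq0$ therefore span a space invariant under $H_s$. Their overlaps are matrix elements of powers of $M$ or of $M^\dagger$, so $M$ fixes the whole motion.

This classifies the modes. For $|\gamma|<1$ the plane spanned by $u$ and $v$ contains one even and one odd vector under $I$, namely $S\propto v+u$ and $P_1\propto v-u$. Its orthogonal complement contains an even vector $D$ and an odd vector $P_2$. As $q\to0$ these have the symmetries of the four modes of Ref.~\cite{Wang}. On $P_2$ we have $M=M^\dagger=1/3$, and on $D$ we have $M=M^\dagger=-1/3$. For $h_q=0$ these two channels therefore decouple, are dark in the EELS, and have spectra independent of $\vec q$. Flat bands were found in Refs.~\cite{Shraiman,Grusdt}. We see that every level of these two channels is exactly flat, for any $t_e$, $t_h$ and $W_\ell$. In the remaining plane $Mu=v$ and $3Mv=4\gamma v-u$. For $h_q=0$ the normalized spectrum thus depends on $\vec q$ only through $\gamma$. In particular, it is the same at $(\pi,0)$ and at $(\pi/2,\pi/2)$.

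In the symmetric case the bright channel can be made fully explicit. For any $W_\ell$, the normalized spectrum is the local density of states at the tip $(0,0)$ of a square lattice wedge $i\ge j\ge0$. The site energy is $W_{i+j+1}$. A n.n. bond joining the lines $i-j=n-1$ and $i-j=n$ has the hopping integral
\begin{equation}
\tau_1=2\sqrt\kappa\,t,\qquad\tau_2=\sqrt2\,t,\qquad\tau_n=\sqrt3\,t\quad(n\ge3).
\label{wedge}
\end{equation}
The momentum enters through $\tau_1$ alone.

For the proof, let $\xi_0=(v-u)/2c$ with $c^2=2(1-\gamma)$, which is a unit vector. Then $3M\xi_0=\xi_0-cv$ and $3M^\dagger\xi_0=\xi_0+cu$. Put $\Sigma=X+Y$, $\Pi=XY$, and
\[
\eta=(X-YM)\xi_0,\qquad\eta'=(Y-XM^\dagger)\xi_0 ,
\]
so that $Y^\dagger\eta=X^\dagger\eta'=0$. The definitions of $X$ and $Y$ give $Xu=Yv$, and we find
\[
(2+M+M^\dagger)\xi_0=\frac{4\kappa}3\,\xi_0,\qquad\eta+\eta'=\frac23\,\Sigma\xi_0 .
\]
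Now define $\xi_1=\Sigma\xi_0$, and $\xi_n=X^{n-1}\eta+Y^{n-1}\eta'$ for $n\ge2$. These identities and Eq. (\ref{algebra}) yield
\[
\Sigma\xi_n=\xi_{n+1}+\beta_n\Pi\xi_{n-1},\qquad\Sigma^\dagger\xi_n=\beta_n\xi_{n-1},\qquad\Pi^\dagger\xi_n=0,
\]
with $\beta_0=0$, $\beta_1=4\kappa/3$, $\beta_2=2/3$, and $\beta_n=1$ otherwise. It follows that $\|\xi_n\|^2=\beta_n\|\xi_{n-1}\|^2$. The states $\Pi^j\xi_n$ have length $n+2j+1$, and they are mutually orthogonal because $\Pi^\dagger\Pi=1$ and $\Pi^\dagger\xi_n=0$. Since $\Sigma\Pi=\Pi\Sigma$ and $\Sigma^\dagger\Pi=\Sigma$, their span is invariant under the hopping $\sqrt3\,t(\Sigma+\Sigma^\dagger)$. Normalizing them and setting $i=j+n$ gives $\tau_n=\sqrt{3\beta_n}\,t$, which is Eq. (\ref{wedge}).

The first steps of this construction are exact on the square lattice, where strings with $\ell\le3$ are self-avoiding and give distinct configurations. The first three Lanczos vectors of $H$ starting from $|q\rangle$ have lengths 1, 2 and 3. They are coupled by $\tau_1$ and $(\tau_1^2+\tau_2^2)^{1/2}$. Their diagonal energies relative to $E_Q$ are $0$, $V+3J/2$, and at most $V+5J/2$. The square lattice spectrum therefore has mean $E_Q$ and variance $4\kappa t^2$ at every $\vec q$.

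No combination of Lanczos vectors can have an energy below the absorption threshold. At $q\to0$ the couplings are $\sqrt8\,t$ and $\sqrt{10}\,t$, and the combination $(\sqrt8,-\sqrt{18},\sqrt{10})/6$ shows that the optical threshold $\Delta$ of Eq. (\ref{H}) obeys
\begin{equation}
E_Q-\Delta\ \ge\ 3\sqrt2\,t-(7V+13J)/9 .
\label{bound}
\end{equation}
For the representative values $t=0.4$ eV and $J=0.125$ eV, the right side is 1.5 eV at $V=0$. In this model, a rise of the observed size between the optical threshold and the zone corner needs no Coulomb attraction.

We next ask how much of this rise belongs to a single band of the symmetric string model. For $J>0$ the wedge has a discrete spectrum, and a factor $(-1)^{i+j}$ makes all its hoppings negative. For $\kappa>0$ the Perron-Frobenius theorem gives a unique lowest state, positive on every site. It is therefore bright, and by the variational principle its energy $E(\kappa)$ decreases strictly with $\tau_1$. The lowest bright band thus rises monotonically along both [100] and [110], for every $V$. For $V=0$ and $J/t\to0$ its width is
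\begin{equation}
E(0^+)-E(2)=(z_2-z_1)(\sqrt3\,tJ^2)^{1/3}+O(J),
\label{band}
\end{equation}
where $-z_1=-2.338\ldots$ and $-z_2=-4.088\ldots$ are the first zeros of the Airy function. The leading term is $2.10\,t^{1/3}J^{2/3}$.

To derive this, drop the term $-J/2$ in $W_1$, which shifts levels by at most $J/2$, and measure energy from $J-\Lambda$, with $\Lambda=4\sqrt3\,t$. Consider one particle on the chain $i\ge0$ with hopping $-\sqrt3\,t$ and potential $Ji$\cite{Bulaevskii}. Its eigenfunctions are the Bessel functions of order $i-E/J$ and argument $2\sqrt3\,t/J$ that vanish at $i=-1$. For large order $\nu$ the $s$th Bessel zero is $\nu+z_s(\nu/2)^{1/3}+O(\nu^{-1/3})$\cite{AS}. The levels above the band bottom are therefore
\[
\varepsilon_s=z_s(\sqrt3\,tJ^2)^{1/3}+O(J).
\]

As $\kappa\to0$ the diagonal $i=j$ decouples, with energies at least $\Lambda$. If $\tau_2$ were raised to $\sqrt3\,t$, the sites $i>j$ would describe two free fermions on the chain. This can only lower the ground energy, so $E(0^+)\ge\varepsilon_1+\varepsilon_2$. Restricting the wave function to $i\ge j+2$ gives the same fermion problem shifted by $J$. Hence $E(0^+)\le\varepsilon_1+\varepsilon_2+J$.

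At $\kappa=2$, let $m_1=3/2$ and $m_n=1$ otherwise. With $\tau_0=0$, these numbers satisfy $\tau_n\sqrt{m_{n-1}}+\tau_{n+1}\sqrt{m_{n+1}}=2\sqrt3\,t\sqrt{m_n}$. A real wave function $\sqrt{m_{i-j}}\,F_{ij}$ therefore has energy ${\cal N}/{\cal D}$, where
\[
{\cal N}=\sqrt3\,t\sum_{\rm bonds}\zeta\,(\nabla F)^2+J\sum m_{i-j}(i+j)F^2,\qquad{\cal D}=\sum m_{i-j}F^2 .
\]
Bonds to the row $j=-1$, on which $F=0$, are included. The weight is $\zeta=2$ on bonds touching the diagonal and $\zeta=1$ elsewhere. Two free bosons on the chain have a quotient ${\cal E}={\cal N}_0/{\cal D}_0$ of the same form, with $\zeta=1$ throughout, $m_0=1/2$ and $m_1=1$. Its minimum is $2\varepsilon_1$.

We have ${\cal N}\ge{\cal N}_0$ and ${\cal D}={\cal D}_0+\frac12\sum_{i-j\le1}F^2$. Any square summable sequence obeys $\max f^2\le2\|f\|\,\|\nabla f\|$. Applying this to each row and using the Schwarz inequality gives ${\cal D}\le{\cal D}_0(1+C\sqrt{{\cal E}/t})$, with $C$ a numerical constant. Thus ${\cal N}/{\cal D}\ge{\cal E}/(1+C\sqrt{{\cal E}/t})$. The right side increases with ${\cal E}$, so $E(2)\ge2\varepsilon_1-O(\varepsilon_1^{3/2}t^{-1/2})$.

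Conversely, take $F_{ij}=f_if_j$, with $f$ the normalized ground state of the chain. Then ${\cal D}\ge{\cal D}_0=1/2$, and ${\cal N}-{\cal N}_0=O(\varepsilon_1\max f^2)=O(\varepsilon_1^{3/2}t^{-1/2})$. Both errors are $O(J)$. Hence $E(2)=2\varepsilon_1+O(J)$, and Eq. (\ref{band}) follows.

For $V=0$ and $J\ll t$ the lowest band is therefore much wider than the scale $J$ of a single hole, but much narrower than $t$. The variance $4\kappa t^2$ bounds its share of the intensity by $4\kappa t^2/(E_Q-E)^2$, which vanishes at the zone corner. The rise of order $t$ comes from a transfer of intensity to higher string levels, ending in the single line of Eq. (\ref{corner}).

We now treat the e-h continuum, which in the string model appears at $J=0$ and fills $|\omega|\le2\sqrt3(|t_e|+|t_h|)$. For arbitrary $t_e$, $t_h$, $V$ and $h_q$, the $4\times4$ Green function of a n.n. pair is
\begin{equation}
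G=(g^{-1}+V-h_q)^{-1},
\label{Dyson}
\end{equation}
where $g$ is its value for $V=h_q=0$. The normalized spectrum is $-\pi^{-1}{\rm Im}\,\langle\xi_0|G|\xi_0\rangle$. Put $x=2\sqrt3\cos\theta$ and $y=2\sqrt3\cos\theta'$, with $0\le\theta,\theta'\le\pi$, and define
\begin{equation}
[\![F]\!]=\int\frac{F\,d\mu}{\omega-t_hx-t_ey},\qquad
d\mu=\frac{A}{\pi^2}\,\frac{\sin^2\theta\,\sin^2\theta'\;d\theta\,d\theta'}{p(\theta+\theta')\,p(\theta-\theta')}.
\label{mu}
\end{equation}
For $P_2$ and $D$ the result is $g=[\![1]\!]$, with $A=72$ and $p(\varphi)=5\mp3\cos\varphi$ respectively. In the $S$-$P_1$ plane it is
\begin{eqnarray}
&&A=24(1-\gamma^2),\qquad p(\varphi)=4(\cos\varphi-\gamma)^2+\sin^2\varphi,\nonumber\\
&&\langle v|g|u\rangle=[\![xy]\!]-[\![x]\!]\,[\![y]\!]/[\![1]\!].
\label{bright}
\end{eqnarray}
The other elements follow by letting $x$ stand for $v$ and $y$ for $u$. The values at $\gamma=\pm1$ follow by continuity.

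To derive these formulas, note from Eq. (\ref{algebra}) that $[L,R]$ equals $3(M^\dagger-M)$ on $\ell=1$ and vanishes elsewhere. In the channel of $f=P_2$ or $D$, the operators $L$ and $R$ therefore commute and have a joint spectral measure $\mu$. The Chebyshev polynomials $\sin(n+1)\theta/\sin\theta$ in $L$ and in $R$ turn $f$ into $X^nf$ and $Y^nf$, and $\langle Y^mf|X^nf\rangle=\delta_{mn}(\pm1/3)^n$. The density of $\mu$ is then
\[
\frac4{\pi^2}\sin\theta\sin\theta'\sum_{n\ge0}(\pm1/3)^n\sin(n+1)\theta\,\sin(n+1)\theta' .
\]
Summing the geometric series gives the stated $A$ and $p$.

For the $S$-$P_1$ plane, admit for a moment the empty string $\emptyset$. Then $L$ and $R$ commute exactly, since they multiply $w$ from opposite sides, and $v=L\emptyset$, $u=R\emptyset$. Removing $\emptyset$ again produces the subtraction in Eq. (\ref{bright}). It remains to find the joint measure of $L$ and $R$ in the state $\emptyset$.

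Define polynomials by $\sum_nC_n(x)s^n=(1-s^2)/(1-xs+3s^2)$. Thus $C_2=x^2-4$ and $C_{n+1}=xC_n-3C_{n-1}$ for $n\ge2$, a recursion that removes retraced steps. The states $C_n(L)\emptyset$ and $C_n(R)\emptyset$ are the sums of all $N_n=C_n(4)$ strings of length $n$, with phases $e^{\pm i\vec q\cdot\vec r/2}$, where $\vec r$ is the end-to-end vector. The sum of $e^{i\vec q\cdot\vec r}$ over these strings obeys the same recursion, with $x$ replaced by $\lambda=4\gamma$. Hence
\[
\int C_m(x)C_n(y)\,d\mu=\delta_{mn}C_n(\lambda).
\]
The $C_n$ are orthogonal, with squared norms $N_n$, for the Bethe lattice density of states $d\mu_0=(24/\pi)\sin^2\theta\,d\theta/(16-x^2)$\cite{Kesten}. It follows that $d\mu=Z\,d\mu_0(x)\,d\mu_0(y)$, where
\[
Z=\sum_{n\ge0}C_n(\lambda)F_n,\qquad F_n=\phi_n(x)\phi_n(y),\qquad\phi_n=C_n/N_n .
\]

This sum is known in harmonic analysis\cite{Triple}, and it can be evaluated as follows. For $n\geq1$ we have $x\phi_n=3\phi_{n+1}+\phi_{n-1}$. So $F_n$ is a combination of the four powers $s^n$ with $s=e^{i(\pm\theta\pm\theta')}/3$, which also defines it for $n<0$. For $|\lambda|<4$ the generating function is analytic on $|s|\le1/3$, and the series converges uniformly. Thus $Z$ is the same combination of the four values of $(s^{-1}-s)/(s^{-1}+3s-\lambda)$. The product of the four denominators is $16\,p(\theta+\theta')\,p(\theta-\theta')$, a monic quartic in $\lambda$.

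At large $\lambda$ this rational function has the expansion
\[
(F_1-F_{-1})/\lambda+(3F_2-2F_0-F_{-2})/\lambda^2+\cdots .
\]
Here $\phi_{\pm1}=x/4$, $\phi_2=(x^2-4)/12$ and $\phi_{-2}=x^2/4-3$. The first coefficient vanishes, and the second is $-(16-x^2)(16-y^2)/24$. The numerator is therefore a quadratic in $\lambda$ with this leading coefficient. Its roots are $\pm4$. Indeed, $\int(x\mp y)^2d\mu=\|v\mp u\|^2=8(1\mp\gamma)$ tends to zero as $\lambda\to\pm4$, and Fatou's lemma forces the limit of $Z$ to vanish almost everywhere. We obtain
\[
Z=\frac{(1-\gamma^2)(16-x^2)(16-y^2)}{24\,p(\theta+\theta')\,p(\theta-\theta')},
\]
which proves Eq. (\ref{bright}).

In the symmetric case $[\![x]\!]=[\![y]\!]$, and the bright mode decouples from $S$. With $a=\cos\frac12(\theta+\theta')$ and $b=\cos\frac12(\theta-\theta')$, its Green function is $g_P/(1+Vg_P)$, where
\begin{equation}
g_P=\frac{9\kappa}{\pi^2}\int_{-1}^1\!\int_{-1}^1\frac{(a^2-b^2)^2\chi(a)\chi(b)}{\omega-\Lambda ab}\,da\,db,\qquad
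\chi(a)=\frac{\sqrt{1-a^2}}{(2a^2-\kappa)^2+a^2(1-a^2)} .
\label{gP}
\end{equation}
This one expression contains the continuum, the bound exciton at $1+Vg_P=0$, and the resonance that replaces it inside the continuum.

The lifetime of the resonance near the zone corner follows directly. For $0<V<\Lambda$ and $\vec q=\vec Q+\vec k$ with $k\to0$, the line is a Lorentzian at $\omega=-V+O(k^2)$. Its weight tends to one, and its half width is
\begin{equation}
\Gamma=\frac{9\Lambda k^2}{2\pi}\int_\alpha^1\frac{da}a\left(a^2-\frac{\alpha^2}{a^2}\right)^2\psi(a)\,\psi(\alpha/a)+o(k^2),
\label{life}
\end{equation}
where $\alpha=V/\Lambda$ and $\psi(a)=\sqrt{1-a^2}/(1+3a^2)$.

To see this, note that the density in Eq. (\ref{gP}) is normalized and even. Hence $g_P=1/\omega+\kappa\sigma/\omega^2$, where $\kappa\sigma$ is the same integral with an extra factor $(\Lambda ab)^2$. As $\kappa\to0$, $a^2\chi(a)$ is bounded by $(1-a^2)^{-1/2}$, and its ratio to $\psi(a)$ tends smoothly to one away from $a=0$. The singular part of the integral involves only $|a|,|b|\ge|\omega|/\Lambda$. So $\sigma(\omega+i0)$ converges uniformly near $\omega=-V$, and $g_P^{-1}+V=\omega+V-\kappa\sigma+O(\kappa^2)$. Taking $\Gamma=-\kappa\,{\rm Im}\,\sigma$ with $\kappa\simeq k^2/4$ gives Eq. (\ref{life}).

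We briefly note the limits of these results. Equation (\ref{H}) omits the transverse exchange, the other terms of order $t^2/U$, and the oxygen orbitals. Equation (\ref{width}) includes the fluctuations of the initial spin state, but not the spin dynamics after excitation. The sharp line also needs equal n.n. hoppings: at $\vec Q$ we have $v=-u$ and $Xu=-Yu$, so unequal hoppings give it an r.m.s. width $\sqrt3|t_e-t_h|$. In the symmetric case the $S$ mode is dark. The forbidden transition at 4.5 eV is therefore described here only through $t_e\ne t_h$ or through $h_q$, as in Ref.~\cite{Wang}. We have made no fit to the measured spectra, which later work has analyzed in terms of several overlapping excitations\cite{Moskvin}.

In summary, an exciton in the N\'eel background need not be strongly bound to be sharp or to show a large dispersion. On the square lattice it is an exact eigenstate at $(\pi,\pi)$ for every attraction, and at $V=0$ it lies at least $3\sqrt2\,t-13J/9$ above the optical threshold when the hopping is between nearest neighbors. In the string model the momentum enters the bright channel through a single hopping integral of a wedge. The lowest band has a width of order $t^{1/3}J^{2/3}$, and at $J=0$ the damping inside the continuum vanishes quadratically at the zone corner.

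\begin{references}
\bibitem{Note}Equation (\ref{corner}) is the two-dimensional counterpart of the sharp line of Ref.~\cite{Stephan}. A particle-hole transformation of one spin species relates $|Q\rangle$ to an $s$-wave hole pair at zero momentum. An accumulation of high energy weight in that channel was reported in Refs.~\cite{Grusdt,Dichotomy}.
\end{references}

\end{document}
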